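\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{com}{Comment}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\X}{{\cal X}}
\newcommand{\La}{{\cal L}}

\title{Multipliers of weakly repelling periodic orbits in spaces of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin proved that the multipliers of non-repelling periodic orbits are independent in the natural parameter space of a polynomial or a rational map. We show that independence persists when any number of the orbits are repelling, as long as their multipliers lie in explicit regions around the unit disk. The regions depend on the periods only through their ratios. They are pinched quadratically at roots of unity of low order, and this cannot be avoided. If one orbit is repelling and the others attract strongly enough, no pinching is needed.
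\end{abstract}

\section{Introduction}

By a theorem of Douady, Hubbard and Sullivan \cite{DH}, the multiplier of an attracting periodic orbit of $z^2+v$ has non-zero derivative in $v$. Levin \cite[Theorems 2 and 6]{L2} extended this to all polynomials and rational maps. He considered the space of maps with given critical multiplicities and a given number of critical values, and proved that the multipliers of non-repelling orbits are independent in it. Other transversality theorems for non-repelling orbits are in \cite{E2,LSS}.

For repelling orbits independence can fail, see \cite{BG}. Gorbovickis \cite{G} proved that it holds at a \emph{generic} rational map of degree $d$, for any $2d-2$ orbits that do not include all the fixed points. For a \emph{prescribed} map, the closest earlier result is in \cite{L1} and concerns one orbit of $z^2+v$. If the period is $n$, then $\rho'(v)\neq0$ whenever $1<|\rho|<e$ and $|\rho-1|>B_0n^{-1}4^n\log|\rho|$, where $B_0$ is a constant. The layer added to the unit disk is thus exponentially thin.

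Here is our main result. Let $O_1,\dots,O_r$ be periodic orbits with periods $n_j$ and multipliers $\rho_j=|\rho_j|e^{2\pi i\alpha_j}$, and put $N=n_1+\dots+n_r$. We prove that the hypothesis $\log|\rho_j|\le0$ of \cite{L2} can be weakened to
\begin{equation}\label{cond}
\log|\rho_j|\le\frac1L\,\min_{1\le k\le LN/n_j}\|k\alpha_j\|^2,\qquad j=1,\dots,r.
\end{equation}
Here $\|x\|$ is the distance from $x$ to $\Z$, and $L$ depends only on the number of critical values. See Theorem~\ref{main}. Both the exponent $2$ and the order $N/n_j$ of the range of $k$ are best possible. Theorem~\ref{one} gives a second sharp condition, which involves only moduli and periods. In particular, a single orbit with $1<|\rho|<1+\epsilon$ always has $d\rho\ne0$.

The idea of the proof is as follows. By the main formula of \cite{L2}, a linear relation between the $d\rho_j$ gives a quadratic differential $\psi$ with $f_*\psi=\psi$. Pushing forward destroys some of the area $|\psi|$ by cancellation, and the loss $\kappa$ must be made up at the repelling poles. This balance comes from Thurston's contraction principle \cite{DHT}, and was developed for multiple poles in \cite{E1,L1,L2}. It gives a contradiction at once if no orbit is repelling.

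We go further by using the flat geometry of $\psi$. We take two iterates of $f$ that turn a repelling pole by small angles of opposite signs, and follow their inverse branches along a strip of trajectories. Since they commute, they stay close to translations up to the other end of the strip. There we find an attracting orbit, which absorbs all the area supplied by the repelling one up to an error $o(\kappa)$. This leaves too little to make up the loss.

The results are stated in Sect.~\ref{form}, and Sect.~\ref{inv} contains the preliminaries. Theorem~\ref{main} is proved in Sects.~\ref{trans}--\ref{pf1} and Theorem~\ref{one} in Sect.~\ref{pf2}. We write $B(a,s)=\{z:|z-a|<s\}$.

\section{Formulation of main results}\label{form}

\subsection{The spaces and Levin's formula}

Let $f$ have degree $d\ge2$, and let $V_1,\dots,V_q$ be its distinct finite critical values. In the \emph{polynomial case}, $f$ is monic and centered. In the \emph{rational case}, $f(z)=\sigma z+\sigma_0+O(1/z)$ at infinity with $\sigma\ne0$. Every rational map is conjugate to one of this form.

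Let $\X$ be the space of maps of the same kind that have the same critical multiplicities and the same number of distinct critical values as $f$. It is denoted by $\Pi^q_{d,\bar p}$, resp.\ $\Lambda^{q'}_{d,\bar p'}$, in \cite{L2}. By \cite[Propositions 1 and 3]{L2}, the $V_k$ are local coordinates on $\X$ in the polynomial case. In the rational case one adds $\sigma$, $\sigma_0$, and the reciprocal of the critical value near $\infty$ if there is one.

Let $O$ be a finite periodic orbit of period $n$ and multiplier $\rho$. As in \cite{L2}, we always assume the following. If $\rho=0$, then $O$ contains exactly one critical point, and it is simple. If $\rho=1$, then $(f^n)''\neq0$ on $O$.

For $\rho\ne1$, let $D\rho$ be the row of partial derivatives of $\rho$ with respect to $V_1,\dots,V_q$, and also $\sigma,\sigma_0$ in the rational case. Put
$$B_O(z)=\sum_{b\in O}\Big(\frac{\rho}{(z-b)^2}+\frac1{1-\rho}\,\frac{(f^n)''(b)}{z-b}\Big).$$
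For $\rho=1$, the symbols $D\rho$ and $B_O$ stand for the limits of $(1-\rho)D\rho$ and $(1-\rho)B_O$. In every case $B_O$ has a pole at each point of $O$.

Let $T\psi(z)=\sum_{f(w)=z}\psi(w)/f'(w)^2$. We use the following formulas \cite[Theorems 1, 5 and Propositions 2, 4]{L2}:
\begin{equation}\label{levin}
B_O-TB_O=\sum_{k=1}^q\frac{\partial\rho}{\partial V_k}\,\frac1{z-V_k},
\end{equation}
and, in the rational case,
\begin{equation}\label{levin2}
B_O(z)=\sigma\frac{\partial\rho}{\partial\sigma_0}\,\frac1z+\sigma\frac{\partial\rho}{\partial\sigma}\,\frac1{z^2}+O(z^{-3}),\qquad z\to\infty.
\end{equation}
In the rational case with $\sigma\neq1$ we also admit the orbit $\{\infty\}$, whose multiplier is $1/\sigma$.

\subsection{Main results}

In both theorems, $f$ has at most $K$ distinct critical values on the sphere, $O_1,\dots,O_r$ are distinct periodic orbits as above, and $N=\sum n_j$.

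\begin{theo}\label{main}
For every $K$ there is $L\ge1$ such that, if (\ref{cond}) holds, then the rows $D\rho_1,\dots,D\rho_r$ are linearly independent.
\end{theo}

Every non-repelling orbit satisfies (\ref{cond}), with the convention $\log0=-\infty$.

\begin{theo}\label{one}
For every $K$ there is $\epsilon>0$ such that, if $O_1$ is repelling, $O_2,\dots,O_r$ are attracting, and
\begin{equation}\label{cone}
\log|\rho_1|\le\epsilon\Big(\frac{n_1}N\Big)^2\min\Big\{1,\log\frac1{|\rho_2|},\dots,\log\frac1{|\rho_r|}\Big\},
\end{equation}
then the rows $D\rho_1,\dots,D\rho_r$ are linearly independent.
\end{theo}

\begin{coro}
In either theorem, assume that no $\rho_j$ equals $1$. Then $\rho_1,\dots,\rho_r$ are part of a system of local coordinates on $\X$. Moreover, $r$ is at most the number of distinct critical values of $f$, where only finite ones are counted for a polynomial.
\end{coro}

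The first claim is the Implicit Function Theorem. The second is a count of dimensions: in the rational case the multipliers are constant on the two-dimensional orbits of the affine group. This extends the Fatou--Shishikura inequality \cite{Sh}, with the same bound, to these collections of repelling orbits.

\begin{com}[Sharpness]
In the family $z^2+v$ any two rows are dependent.

(a) The multipliers of the fixed points satisfy $\rho_1+\rho_2=2$. If $\rho_1=e^{it}$ and $t\to0$, then $\log|\rho_2|\sim t^2$ and $\arg\rho_2\sim-t$. So the exponent $2$ in (\ref{cond}) cannot be lowered. In particular, independence fails on every polydisk of radius greater than $1$.

(b) Let a fixed point have multiplier $\rho_1=e^{2\pi i/l+u}$, where $l\ge2$ and $u\to0+$. The orbit of period $l$ that bifurcates from it has $\log|\rho_2|\sim-l^2u$, see \cite[\S6]{M}. Here $N=l+1$, and $\|k\alpha_1\|\ge1/l$ for $k<l$. So the range of $k$ in (\ref{cond}) has to reach $N/n_1-1$. The same example shows that the factor $(n_1/N)^2$ and the logarithms in (\ref{cone}) are of the right order.
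\end{com}

\begin{com}
For $r=1$ and the family $z^2+v$, Theorem~\ref{one} gives the uniform gap asked for in \cite{BG}. For $z^d+v$ we have $K=2$, so the constants do not depend on $d$. Our proof gives no explicit values of $L$ and $\epsilon$, and it does not decide whether they can be chosen independently of $K$.
\end{com}

\section{Invariant quadratic differentials}\label{inv}

We identify a function $\psi$ with the differential $\psi(z)dz^2$, so that $T$ is the pushforward $f_*$. The associated area measure is $|\psi|$. In this section we assume that the rows $D\rho_j$ are dependent.

\subsection{The differential}

\begin{lem}\label{psi}
After some orbits are discarded, we have $r\le K+3$, and there is a meromorphic quadratic differential $\psi\ne0$ with $f_*\psi=\psi$ and the following poles. If $\rho_j\ne0,1$, then $\psi$ has double poles on $O_j$, with a common leading coefficient $\beta_j\neq0$. If $\rho_j\in\{0,1\}$, it has simple poles on $O_j$, and we put $\beta_j=0$. The only other possible pole is a simple one at $\infty$.
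\end{lem}

\begin{proof}
The rows have at most $K+2$ entries. So a minimal relation $\sum a_jD\rho_j=0$ involves at most $K+3$ orbits, and at least one of them is finite. Let $\psi=\sum a_jB_{O_j}$, the sum being over the finite orbits. By (\ref{levin}), $T\psi=\psi$.

In the rational case (\ref{levin2}) shows that $\psi=O(z^{-2})$, and that the term $z^{-2}$ is present exactly when $\{\infty\}$ is one of the orbits. In the polynomial case use a coordinate $w$ at infinity in which $f=w^d$. Then $\psi=\sum_{j\ge-1}c_jw^{j-2}dw^2$, and invariance reads $c_j=c_{jd}/d$. Hence $c_{-1}=c_0=0$.
\end{proof}

We keep the original value of $N$. Thus $\psi$ has at most $2N$ poles, and $f$ maps poles to poles.

\subsection{Loss of area}

By the triangle inequality, $\kappa_m=f^m_*|\psi|-|\psi|$ is a non-negative measure, and it increases with $m$. If $G$ is a branch of $f^{-m}$, then the other branches contribute $\psi-G^*\psi$ to $f^m_*\psi$. So on the domain of $G$,
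\begin{equation}\label{loss}
\kappa_m\ge|\psi-G^*\psi|+|G^*\psi|-|\psi|.
\end{equation}
Put $s_j=2\pi|\beta_j|\log|\rho_j|$, with $s_j=0$ if $\beta_j=0$, and let $\kappa=\sum s_j$.

\begin{lem}[cf.\ \cite{E1,L1,L2}]\label{mass}
The total mass of $\kappa_m$ is $m\kappa$, and $\kappa>0$.
\end{lem}

\begin{proof}
Take a coordinate in which $\infty$ is not a pole, and let $D$ be the union of the disks of radius $s$ about the double poles. The mass of $f^m_*|\psi|$ outside $D$ equals the mass of $|\psi|$ outside $f^{-m}(D)$. Near a double pole $a\in O_j$ the radii of these two sets have ratio $|(f^m)'(a)|+o(1)$, which contributes $2\pi|\beta_j|\log|(f^m)'(a)|$. The other components of $f^{-m}(D)$ have mass $o(1)$. Summing and letting $s\to0$ gives $m\kappa$.

If $\kappa=0$, then $G^*\psi/\psi\ge0$ for every branch $G$ of $f^{-1}$. So $f^*\psi/\psi$ is constant, and pushing forward shows that the constant is $d$. But $(f^{n_j})^*\psi=d^{n_j}\psi$ is impossible at a point of $O_j$. Indeed, the pullback keeps the leading coefficient of the pole if $\rho_j\ne0$, and it removes the pole if $\rho_j=0$.
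\end{proof}

The map $f^m$ has at most $Km$ critical values, and their set increases with $m$. We shall often use that \emph{two branches of $f^{-m}$ on the same disk coincide if their images meet}.

\subsection{Strips}

Near a point of $O_j$ with $\beta_j\ne0$ there is a coordinate $w$ in which $\psi=\gamma_j^2dw^2/w^2$, where $\gamma_j^2=\beta_j$ and $\re\gamma_j\ge0$. A \emph{strip} is a conformally embedded copy of $\{|\im\zeta|<W\}$ on which $\psi=d\zeta^2$, and which tends to double poles at both ends. Its width is $2W$.

\begin{lem}\label{strips}
For a finite set $E$ there are $O(N+\#E)$ disjoint strips that avoid $E$, such that the widths of their ends at each double pole $a\in O_j$ add up to $2\pi\re\gamma_j$.
\end{lem}

\begin{proof}
We use the structure theorem for trajectories on a compact surface, see \cite[Theorem 3.5]{J} or \cite[\S\S10--11]{St}. Remove from the horizontal trajectories issuing from the double poles those that meet a zero, a simple pole or a point of $E$, and one more at each pole. The remaining ones fill disjoint strips, and the removed ones separate the ends of these strips.

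The trajectories issuing from $a$ have total transverse measure $2\pi\re\gamma_j$. There are fewer than $4N$ zeros, counted with multiplicity, and a zero of order $l$ emits $l+2$ trajectories. So only $O(N+\#E)$ trajectories are removed.
\end{proof}

Up to additive constants, $\zeta=\gamma\log w$ at the left end of a strip and $\zeta=-\gamma'\log w$ at the right end. Let the poles at these ends have periods $n,n'$ and multipliers $\rho,\rho'$. Consider the free abelian groups of rank two
\begin{align*}
\La&=\{(kn,-\gamma\lambda):k\in\Z,\ e^\lambda=\rho^k\},\\
\La'&=\{(kn',\gamma'\lambda):k\in\Z,\ e^\lambda=(\rho')^k\}.
\end{align*}
For $m\ge1$ and $|\tau|<W$, the pair $(m,\tau)$ lies in $\La$ exactly when some branch of $f^{-m}$ has the form $\zeta+\tau+o(1)$ at the left end. The same holds for $\La'$ at the right end.

\section{Transport along a strip}\label{trans}

Consider a sequence of maps $f$, differentials $\psi$ as in Lemma~\ref{psi}, strips $\Sigma=\{|\im\zeta|<100\}$, and integers $m_*$. We omit the index of the sequence.

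\begin{prop}\label{transport}
Assume that $\Sigma$ contains at most $M$ critical values of $f^{m_*}$, where $M$ is fixed, and that $\kappa_{m_*}(\Sigma)\le\delta$, where $\delta\to0$. Let $(m_j,\tau_j)\in\La$ for $j=1,2,3$, with $1\le m_j\le m_*$ and $|\tau_j|\le4$. Assume that $|\tau_1|\to1$ and that $\tau_2/\tau_1$ approaches the segment $[-2,-1]$.

Then, along a subsequence, there are $(m_j,\tau_j')\in\La'$ such that
\begin{equation}\label{concl}
\tau_j'-\tau_j=O(\delta)\quad(j=1,2,3),\qquad \tau_1\tau_2'-\tau_2\tau_1'=o(\delta).
\end{equation}
The same holds with the two ends interchanged.
\end{prop}

The proof rests on the convex function $\nu(w)=|w|-\re w\ge0$.

\begin{lem}\label{harn}
Let $v$ be holomorphic in $B(a,2s)$, and let $J$ be the integral of $\nu(v)$ over this disk. Then on $B(a,s)$ we have $\nu(v)\le J/s^2$ and $|v|\le4|v(a)|+J/s^2$.
\end{lem}

\begin{proof}
Both $\nu(v)$ and $|v|$ are subharmonic, and the integral of $|v|$ over $B(a,2s)$ is $J+4\pi s^2\re v(a)$.
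\end{proof}

Let $G$ be a branch of $f^{-m}$, $m\le m_*$, on a part of $\Sigma$. The function $v=1-G^*\psi/\psi$ is holomorphic, because $f$ maps poles to poles. By (\ref{loss}), the density of $\kappa_{m_*}$ is at least $|v|+|1-v|-1$. If $G$ takes values in $\Sigma$, write $G=\zeta+X$, so that $v=-X'(2+X')$. Then
\begin{equation}\label{dens}
|v|+|1-v|-1\ge\nu(v),\qquad |v|+|1-v|-1\ge2\nu(-X').
\end{equation}

\paragraph{Preparation.}
Pass to a subsequence along which the critical values of $f^{m_*}$ in $\Sigma$ lie within $o(1)$ of a set $E$ of at most $M$ points, whose mutual distances are at least $4R$. Here $R\in(0,1)$ is fixed. After decreasing $R$, choose a horizontal line $I\subset\{|\im\zeta|\le1\}$ such that $I$, $I+\tau_1$ and $I+\tau_2$ are at distance at least $2R$ from $E$.

Let $G_j$ be the branch corresponding to $(m_j,\tau_j)$, continued along $I$. Define $v_j$ and $X_j$ as above.

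Let $\omega(\zeta)$ be the $\kappa_{m_*}$-mass of $\Sigma\cap\{\zeta':|\re(\zeta'-\zeta)|\le A\}$. The constant $A=A(M)$ is taken large enough to cover all the chains of disks used below. Then $\int_I\omega=O(\delta)$.

\paragraph{Continuation along the line.}
Let $c=10^{-3}$. Let $I_*$ be the maximal left half-line of $I$ on which each $G_j$ has the form $\zeta+X_j$ with $|X_j-\tau_j|\le c$ and $|v_j|\le c$. It is not empty.

Call $x\in I$ \emph{free} if $B(x,50)$ contains no critical value of $f^{m_*}$. Every interval of length $100(M+1)$ contains a free point. Let $x\in I_*$ be free, and put $e=\kappa_{m_*}(B(x,50))$. By Lemma~\ref{harn}, $|v_j|\le4c+\delta$ on $B(x,25)$. So $G_j$ maps this disk into $\Sigma$, and $|X_j|\le5$ there.

The maps $G_i\circ G_j$ and $G_j\circ G_i$ are branches of $f^{-m_i-m_j}$ on $B(x,20)$. By Rouch\'e's theorem both images contain $x$, so the two maps coincide:
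\begin{equation}\label{comm}
X_i(\zeta+X_j(\zeta))-X_i(\zeta)=X_j(\zeta+X_i(\zeta))-X_j(\zeta).
\end{equation}
Let $A_{ij}$ be the mean of $X_i'$ on the segment $[x,x+X_j(x)]$. Then (\ref{comm}) says that $X_j(x)A_{ij}=X_i(x)A_{ji}$.

By (\ref{dens}) and Lemma~\ref{harn}, $\nu(-X_j')=O(e)$ on $B(x,10)$. By convexity, $\nu(-A_{ij})=O(e)$. Now $A_{12}$ and $A_{21}$ have comparable moduli and almost opposite directions, so one of $-A_{12},-A_{21}$ makes an angle of at least $\pi/4$ with the positive axis. It follows that both are $O(e)$.

For $j=1,2$ the corresponding segment therefore has a point where $\re(-X_j')\le O(e)$. At this point $|X_j'|=\nu(-X_j')+\re(-X_j')=O(e)$. Lemma~\ref{harn} then gives $X_j'=O(e)$ on $B(x,10)$. Next, $A_{31}=X_3(x)A_{13}/X_1(x)=O(e)$, and the same argument applies to $X_3'$.

Any point of $I_*$ has a free point at a bounded distance to its left. Apply Lemma~\ref{harn} to a chain of disks of radius $R$ joining the two points. This gives $v_j=O(\omega)$ on all of $I_*$, and by integration $X_j-\tau_j=O(\delta)$ there. Since $\delta\to0$, we get $I_*=I$.

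In particular, $X_j$ is bounded along $I$. So $G_j$ is the branch that fixes the pole at the right end, and $X_j$ has a limit $\tau_j'$ there. Thus $(m_j,\tau_j')\in\La'$ and $\tau_j'-\tau_j=O(\delta)$.

\paragraph{The residues.}
Fix $s\in(0,R]$ and let $\Sigma_s=\{|\im\zeta|<50\}\setminus\bigcup_{p\in E}B(p,s)$. Each point of $\Sigma_s$ is joined to $I$ by a path of bounded length in $\Sigma_s$. By Lemma~\ref{harn}, the continuation of $G_j$ along such a path satisfies
\begin{equation}\label{ext}
X_j'=O_s(\omega),\qquad X_j-\tau_j=O_s(\delta).
\end{equation}
Two branches with this property have overlapping images. Hence $G_j$ is single-valued on $\Sigma_s$, for all large values of the index.

Let $p\in E$ with $|\im p|\le10$, and write $X_j'=\sum c_l(\zeta-p)^l$ in the annulus $\{s<|\zeta-p|<R\}$. By (\ref{ext}) for $\Sigma_R$, we have $|c_0|\le C\delta$ with $C$ independent of $s$. Integrating over the annulus and using (\ref{dens}),
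$$2\pi|c_{-2}|\log\frac Rs\le\int|X_j'|\le\int\nu(-X_j')+\pi R^2|c_0|\le(1+\pi C)\delta.$$
Since $s$ is arbitrary,
\begin{equation}\label{res}
\oint_{|\zeta-p|=R}X_j\,d\zeta=-2\pi i\,c_{-2}=o(\delta).
\end{equation}

\paragraph{The determinant.}
Put $Y_j=X_j-\tau_j$. By analytic continuation, (\ref{comm}) holds on all of $I$ for $i=1$, $j=2$. With (\ref{ext}) it gives
$$Y_1(\zeta+\tau_2)-Y_1(\zeta)=Y_2(\zeta+\tau_1)-Y_2(\zeta)+O(\delta\,\omega(\zeta)).$$
Integrate this over a long segment of $I$, and apply Cauchy's theorem in the parallelograms between $I$ and $I+\tau_2$, resp.\ $I+\tau_1$. The function $Y_j$ tends to $0$ at the left end and to $\tau_j'-\tau_j$ at the right end. Using (\ref{res}), we obtain in the limit
$$\tau_2(\tau_1'-\tau_1)=\tau_1(\tau_2'-\tau_2)+o(\delta)+O(\delta^2).$$
This is the last claim in (\ref{concl}). The substitution $\zeta\mapsto-\zeta$ interchanges the ends. Proposition~\ref{transport} is proved.

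\section{Proof of Theorem~\ref{main}}\label{pf1}

Suppose the theorem fails for some $K$. Then there is a sequence of counterexamples with $L\to\infty$. We omit the index and pass to subsequences freely. Take $\psi$ from Lemma~\ref{psi}. We may assume that $r$ is constant.

Multiply $\psi$ by a unimodular constant so that $|\arg\beta_j|\le\pi-\pi/r$ whenever $\beta_j\neq0$. Then $\re\gamma_j\ge|\gamma_j|/r$. Take the strips of Lemma~\ref{strips} with $E=\emptyset$. The total width of their ends at $O_j$ is $w_j=2\pi n_j\re\gamma_j$.

Call $O_j$ \emph{essential} if $s_j\ge\kappa/(2r)$. Such an orbit is repelling. We may assume that the set of essential indices is constant. In the next three paragraphs we fix an essential orbit $O$ and drop its index.

\paragraph{Two iterates.}
Let $Q=\lfloor LN/n\rfloor$ and $\eta=\min_{1\le k\le Q}\|k\alpha\|$. By (\ref{cond}) and Dirichlet's theorem,
\begin{equation}\label{eta}
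0<\log|\rho|\le\frac{\eta^2}L,\qquad \eta\le\frac1{Q+1}\le\frac n{LN}.
\end{equation}
Let the minimum be attained at $e_1=k_1\alpha-p_1$. Then $k_1$ and $p_1$ are coprime. Assume $e_1=\eta$; the case $e_1=-\eta$ is symmetric.

Complete $(k_1,p_1)$ to a basis of $\Z^2$ by a vector $(k_2,p_2)$ such that $e_2=k_2\alpha-p_2$ satisfies $k_2e_1-k_1e_2=1$ and $-\eta\le e_2<0$. Then $k_2>0$, because $k_1\eta<1$. If $e_2>-\eta$, then $k_2>Q\ge k_1$ by minimality, and we subtract $(k_1,p_1)$ from $(k_2,p_2)$. We obtain a basis with
$$1\le k_1,k_2\le1/\eta,\qquad e_1=\eta,\qquad -2\eta<e_2\le-\eta.$$

Put $m_j=nk_j$, $m_*=m_1+m_2$ and $\tau_j=-\gamma(k_j\log|\rho|+2\pi ie_j)$. The pairs $u_j=(m_j,\tau_j)$ form a basis of the group $\La$ of any strip whose left end is at $O$. Let $U=2\pi\eta|\gamma|$. By (\ref{eta}), $|\tau_1|/U\to1$ and $\tau_2/\tau_1$ approaches $[-2,-1]$. Since $O$ is essential, we also have
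\begin{equation}\label{small}
\kappa=O(U^2/L).
\end{equation}

\paragraph{Good strips.}
Cut the strips that have an end at $O$ into substrips of width $200U$. The width left over is $O(NU)$, which is $o(w)$ by (\ref{eta}). So the number of substrips is comparable to $n/\eta$.

The map $f^{m_*}$ has at most $2Kn/\eta$ critical values, and the mass of $\kappa_{m_*}$ is at most $2n\kappa/\eta$. Call a substrip \emph{good} if it contains at most $M$ of these critical values and has $\kappa_{m_*}$-mass at most $M\kappa$. For a large constant $M=M(K)$, the ends of the good substrips at $O$ have total width at least $(1-\frac1{2r})w$.

\paragraph{The other end.}
Consider a sequence of good substrips with left end at $O$ and right end at an orbit $O'$. We mark the data of $O'$ by a prime, and claim that
\begin{equation}\label{pair}
n'=n,\qquad \gamma'/\gamma\to1,\qquad s+s'=o(\kappa).
\end{equation}

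By (\ref{small}), Proposition~\ref{transport} applies to $\psi/U^2$ with $\delta=M\kappa/U^2$. It gives $u_j'=(m_j,\tau_j')\in\La'$, $j=1,2$, with
\begin{equation}\label{got}
\tau_j'-\tau_j=O(\kappa/U)=o(U),\qquad \tau_1\tau_2'-\tau_2\tau_1'=o(\kappa).
\end{equation}
The elements $u_1',u_2'$ are linearly independent. Let us show that they form a basis of $\La'$.

If they do not, then $\La'$ contains an element $t_1u_1'+t_2u_2'$ with $t_1,t_2\in[0,1)$ and some $t_j\in[1/3,2/3]$. Apply Proposition~\ref{transport} from right to left, with this element as the third one. It yields an element $a_1u_1+a_2u_2\in\La$, $a_j\in\Z$, such that
$$(a_1-t_1)m_1+(a_2-t_2)m_2=0,\qquad (a_1-t_1)\tau_1+(a_2-t_2)\tau_2=o(U).$$
By the first relation, $a_1-t_1$ and $a_2-t_2$ have opposite signs. So the two terms in the second relation have almost the same direction, and one of them has modulus at least $U/4$. This is a contradiction.

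Thus $u_j\mapsto u_j'$ is an isomorphism $\La\to\La'$ that preserves the first coordinate. Therefore $n'=n$. It also takes the generator $k_2u_1-k_1u_2=(0,-2\pi i\gamma)$ of the kernel of the first coordinate to $(0,\pm2\pi i\gamma')$. By (\ref{got}),
$$|\gamma\pm\gamma'|=O\big(\kappa/(\eta U)\big)=|\gamma|\,O(\kappa/U^2).$$
Since $\re\gamma\ge|\gamma|/r$ and $\re\gamma'\ge0$, the sign is minus. So $\gamma'/\gamma=1+O(\kappa/U^2)$, and $(0,2\pi i\gamma)$ goes to $(0,2\pi i\gamma')$.

Up to sign, the determinant in (\ref{got}) does not depend on the basis of $\La$. Compute it in the basis $(n,-\gamma\log\rho)$, $(0,2\pi i\gamma)$. The images are $(n,\gamma'\log\rho')$ and $(0,2\pi i\gamma')$, for some value of $\log\rho'$. We get
$$\gamma\gamma'(\log\rho+\log\rho')=o(\kappa).$$
Consequently, by (\ref{eta}),
$$\frac{s+s'}{2\pi}=|\gamma'|^2\log|\rho\rho'|+(|\gamma|^2-|\gamma'|^2)\log|\rho|=o(\kappa)+O\Big(\frac\kappa{\eta^2}\Big)\frac{\eta^2}L=o(\kappa).$$
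This proves (\ref{pair}). In particular $s'<0$, so $O'$ is attracting.

\paragraph{Concluding argument.}
Join each essential orbit to the orbits at the other ends of its good substrips. We may assume that this graph is constant along the sequence. It is bipartite, since the other ends are attracting. For the same reason, good substrips of different essential orbits are disjoint.

By (\ref{pair}), $w_i/w_j\to1$ for any two vertices of one connected component. Let $\cal J$ be a set of essential orbits in one component, and let $\cal J'$ be the set of their neighbors. Comparing widths, we find
$$\Big(1-\frac1{2r}\Big)\#{\cal J}\le(1+o(1))\,\#{\cal J}'.$$
Hence $\#{\cal J}'\ge\#{\cal J}$. By Hall's marriage theorem, the essential orbits $O_j$ can be matched with distinct neighbors $O_{i(j)}$.

Every unmatched orbit has $s_l<\kappa/(2r)$. So by (\ref{pair}),
$$\kappa\le\sum_{j\ \rm essential}(s_j+s_{i(j)})+\frac\kappa2=\frac\kappa2+o(\kappa).$$
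This contradicts $\kappa>0$. Theorem~\ref{main} is proved.

\section{Proof of Theorem~\ref{one}}\label{pf2}

\subsection{Reduction to Theorem~\ref{main}}

Let $\epsilon\le1/4$ and $n=n_1$. Suppose that (\ref{cone}) holds and the rows are dependent. Take $\psi$ from Lemma~\ref{psi}. Since $\kappa>0$, the orbit $O_1$ has not been discarded, and we normalize $\beta_1=1$. The inequality $\kappa>0$ and (\ref{cone}) give $|\beta_j|\le\epsilon(n/N)^2$ for $j\ge2$. Hence
\begin{equation}\label{thin}
\sum_{j\ge2}n_j|\gamma_j|\le n/2.
\end{equation}

\begin{prop}\label{far}
There is $c=c(K)>0$ such that $|\lambda|\ge cn/(nk+N)$ whenever $k\ge1$ and $e^\lambda=\rho_1^k$.
\end{prop}

This implies Theorem~\ref{one}. Indeed, let $L$ be as in Theorem~\ref{main}, and let $k\le LN/n$. Then $|\lambda|\ge cn/((L+1)N)$, whereas $0<\re\lambda\le\epsilon Ln/N$. For small $\epsilon$ it follows that $\|k\alpha_1\|\ge c'n/N$, with $c'=c'(K)>0$. After $\epsilon$ is decreased once more, (\ref{cone}) implies (\ref{cond}). This contradicts Theorem~\ref{main}.

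It remains to prove Proposition~\ref{far}. Put $F=f^{nk}$ and $H=nk+N$. We may assume that $|\lambda|\le c_0n/H$ for a small $c_0=c_0(K)$. From now on the constants in $O(\cdot)$ depend only on $K$.

\subsection{The set where $F$ is close to the identity}

Choose the coordinate so that $\infty$ is neither a pole of $\psi$ nor a critical value of $F$. Let $V$ consist of the critical values of $F$, the poles of $\psi$, and $\infty$. Let $P=V\cup F(V)$, so that $\#P=O(H)$. For $y\in\C\setminus V$ let $p$ be a nearest point of $V$, and put
$$h(y)=|y-p|,\qquad \xi(y)=\frac{|F(y)-y|}{h(y)},\qquad \ell(y)=\min_{a\in P\setminus\{p,\infty\}}\Big|\log\frac{|a-p|}{h(y)}\Big|.$$

Comparison with the domains $\C\setminus\{p,a\}$ shows that the hyperbolic density of the complement of $P$ is at least ${\rm const}/(h(1+\ell))$, see \cite{BP}. Its hyperbolic area is $2\pi(\#P-2)$. Therefore
\begin{equation}\label{area}
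\int_\C e^{-\ell/2}h^{-2}=O(H).
\end{equation}

Let $\theta>0$ be a small absolute constant, to be fixed in Lemma~\ref{near}. At each point of $O_1$, the function $\xi$ tends to $|e^\lambda-1|$, which we may assume to be less than $\theta/4$. Let $S$ be the union of the components of $\{\xi<\theta\}$ that contain punctured neighborhoods of points of $O_1$. We also use the quadratic differential
$$\Theta=\frac{F'(y)\,dy^2}{(F(y)-y)^2}.$$

\begin{lem}\label{near}
If $\theta$ is small, then $F$ is injective on $S$. Moreover, for $y\in S$ we have $|F'-1|\le1/100$ on $B(y,h(y)/2)$, and
\begin{equation}\label{est}
\xi\circ F-\xi=O(e^{-\ell/2}),\qquad F^*\Theta-\Theta=O(e^{-\ell/2}h^{-2})\,dy^2\qquad\mbox{on }S.
\end{equation}
\end{lem}

\begin{proof}
We use the following fact. \emph{Let $G$ be univalent and meromorphic in $B(0,1)$. If $|G(w)-w|$ is small enough on a continuum of diameter at least $1/10$ in $B(0,1/2)$, then it is as small as we wish on $B(0,9/10)$.} Indeed, such maps form a normal family, since they take three separated points to three separated points. A limit that is the identity on a continuum is the identity.

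Fix $y\in S$ and write $h=h(y)$, $\ell=\ell(y)$. Let $G$ be the branch of $F^{-1}$ on $B(y,h)$ that takes $F(y)$ to $y$. Since $O_1\subset V$, there is a path in $S$ from $y$ to $\partial B(y,h/4)$ inside this disk. On its image under $F$ we have $|G(w)-w|\le2\theta h$. By the fact above, $|G(w)-w|/h$ is as small as we wish on $B(y,0.9h)$.

This gives the bound for $F'$. It also gives injectivity: if $y'\in S$, $h(y')\le h$ and $F(y')=F(y)$, then $|y'-y|\le2\theta h$, so $y'=y$.

Next we find a number $a$ close to $1$ such that
\begin{equation}\label{lin}
F(w)-p=a(w-p)+O(e^{-\ell/2}h)\qquad\mbox{on }B(y,h/2).
\end{equation}
If $\ell<8$, take $a=1$. Otherwise consider the annulus $\{e^{-\ell}<|w-p|/h<e^\ell\}$, which is disjoint from $P$. Apply the fact above to a fixed number of disks centered on the circle $|w-p|=h$. It shows that $G$ continues around this circle close to the identity, and so returns to itself.

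Hence $G$ is single-valued and univalent on the annulus, where it omits $p$ and $\infty$. The function $g(z)=\log(G(p+he^z)-p)$ is then univalent on $\{|\re z|<\ell\}$. Its derivative is $2\pi i$-periodic with mean $1$, and is close to $1$ on the imaginary axis. By Koebe's theorem, $g'$ is bounded on $\{|\re z|\le\ell/2\}$. Its Fourier series now gives $g'=1+O(e^{-\ell/2})$ on $\{|\re z|\le3\}$. This implies (\ref{lin}).

We have $h(F(y))=|F(y)-p|+O(e^{-\ell}h)$. So by (\ref{lin}), both $\xi(y)$ and $\xi(F(y))$ equal $|a-1|+O(e^{-\ell/2})$. Finally, a direct computation gives
$$\frac{F^*\Theta-\Theta}{dy^2}=F'(y)\,\frac{\partial^2}{\partial z\,\partial w}\log\frac{F(z)-F(w)}{z-w}\,\bigg|_{z=y,\ w=F(y)}.$$
By (\ref{lin}), the logarithm is $\log a+O(e^{-\ell/2})$ for $z,w\in B(y,h/4)$. Cauchy's estimate completes the proof.
\end{proof}

\subsection{Estimate from above}

Let $\chi$ equal $1$ on $[0,\theta/4]$, vanish on $[\theta/2,\infty)$, and be linear in between. Put $\varphi=\chi(\xi)$ on $S$ and $\varphi=0$ elsewhere.

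By Lemma~\ref{near}, $\xi$ changes by a factor of at most $1.1$ on the segment from a point of $S$ to its image, or to its nearby preimage. Three things follow: $\{\varphi>0\}\subset F(S)$; we have $\varphi\circ F=\chi(\xi\circ F)$ on $S$; and $\varphi\circ F\ne\varphi$ only where $\xi\ge\theta/5$.

Let $t=3|\lambda|$, and consider the area forms
$$\mu=\min(|\psi|,t^2|\Theta|),\qquad \mu'=\min(|F^*\psi|,t^2|\Theta|).$$
Where $\xi\ge\theta/5$, the density of $F^*\mu$ is $O(t^2h^{-2})$. Also $|\mu'-F^*\mu|\le t^2|F^*\Theta-\Theta|$. So (\ref{area}) and (\ref{est}) give
\begin{equation}\label{err}
\int_S|\varphi\circ F-\varphi|\,F^*\mu+\int_S|\mu'-F^*\mu|=O(t^2H).
\end{equation}

Let $D$ be the union of the disks of radius $s$ about the double poles, and let $\varphi_s$ equal $\varphi$ outside $D$ and $0$ on $D$. By a change of variable,
$$\int_S\varphi_s(\mu-F^*\mu)=\int_S(\varphi_s\circ F-\varphi_s)\,F^*\mu.$$
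Up to a term bounded by (\ref{err}), the right side is the integral of $\varphi F^*\mu$ over $S\cap(D\setminus F^{-1}D)$, minus its integral over $S\cap(F^{-1}D\setminus D)$. For small $s$, only the poles fixed by $F$ contribute.

Near $a\in O_1$ we have $\varphi=1$ and $\mu=|\psi|$, so the contribution tends to $2\pi\log|F'(a)|$. At an attracting pole $a\in O_j$ it is at least $2\pi|\beta_j|\log|F'(a)|-o(1)$. The orbits whose points are not fixed by $F$ have $s_j\le0$. Altogether,
\begin{equation}\label{flux}
\int_S\varphi_s(\mu-\mu')\ge nk\kappa-O(t^2H)-o(1),\qquad s\to0.
\end{equation}

On the other hand, let $\Delta=|F^*\psi-\psi|+|\psi|-|F^*\psi|$. Since $F$ is injective on $S$, (\ref{loss}) and Lemma~\ref{mass} give $\int_S\Delta\le nk\kappa$. We have $\Delta\ge\max(0,|\psi|-|F^*\psi|)\ge\mu-\mu'$ everywhere. On the set
$$S_0=\{\varphi=1,\ |\psi|\le t^2|\Theta|,\ |F^*\psi|\le t^2|\Theta|\}$$
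we have $\Delta-(\mu-\mu')=|F^*\psi-\psi|$. Subtracting (\ref{flux}) and letting $s\to0$, we conclude that
\begin{equation}\label{upper}
\int_{S_0}|F^*\psi-\psi|=O(|\lambda|^2H).
\end{equation}

\subsection{Estimate from below}

Apply Lemma~\ref{strips} with $E=V$. By (\ref{thin}), the strips with both ends at $O_1$ have total width at least $\pi n/2$. There are $O(H)$ of them. So they contain disjoint substrips of a common width $2W=c_1n/H$ and of total width at least $n$, where $c_1=c_1(K)>0$. We take $c_0$ much smaller than $c_1\theta$.

Let $\Psi(\zeta)$ parametrize one of these substrips. Consider a horizontal line with $|\im\zeta|\le W/2$. Near the left end $F$ reads $\zeta+Y(\zeta)$, where $Y\to\lambda$. The inequality $|Y-\lambda|<|\lambda|$ cannot hold along the whole line, for then $Y$ would tend to $-\lambda$ at the right end. Let $I$ be the left half-line that ends where it first fails. Then $\int_I|Y'|\ge|\lambda|$, and $|Y|\le2|\lambda|$ on $I$.

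We check that $\Psi(I)\subset S_0$. By Koebe's theorems, at $y=\Psi(\zeta)$ with $\zeta\in I$ we have $h(y)\ge W|\Psi'(\zeta)|/8$ and $|F(y)-y|\le1.01\,|Y\Psi'(\zeta)|$. Hence $\xi\le17|\lambda|/W\le\theta/4$. So $\Psi(I)\subset S$, and $\varphi=1$ there.

By Lemma~\ref{near},
$$1+Y'=F'(y)\,\Psi'(\zeta)/\Psi'(\zeta+Y)$$
is within $1/10$ of $1$. Therefore $|F^*\psi|\le1.21|\psi|$ and $|\psi|\le1.1|Y|^2|\Theta|$. Both $|\psi|$ and $|F^*\psi|$ are thus at most $t^2|\Theta|$, as required.

Finally, $|F^*\psi-\psi|=|Y'(2+Y')|\,|\psi|\ge|Y'|\,|\psi|$ on $\Psi(I)$. Integrating over all these lines in all the substrips, we get
$$\int_{S_0}|F^*\psi-\psi|\ge n|\lambda|/2.$$
Since $\lambda\neq0$, comparison with (\ref{upper}) gives $|\lambda|\ge cn/H$. This proves Proposition~\ref{far}, and with it Theorem~\ref{one}.

\begin{thebibliography}{99}

\bibitem{BP} A. F. Beardon, Ch. Pommerenke, The Poincar\'e metric of plane domains, J. London Math. Soc. (2) 18 (1978), 475--483.

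\bibitem{BG} A. Belova, I. Gorbovickis, Critical points of the multiplier map for the quadratic family, arXiv:1902.10444.

\bibitem{DH} A. Douady, J. H. Hubbard, \'Etude dynamique des polyn\^omes complexes, Publ. Math. d'Orsay, 1984--1985.

\bibitem{DHT} A. Douady, J. H. Hubbard, A proof of Thurston's topological characterization of rational functions, Acta Math. 171 (1993), 263--297.

\bibitem{E1} A. Epstein, Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality, arXiv:math/9902158.

\bibitem{E2} A. Epstein, Transversality in holomorphic dynamics, manuscript.

\bibitem{G} I. Gorbovickis, Independence of multipliers via degenerations of rational maps, arXiv:2609.06200. See also arXiv:1401.4713.

\bibitem{J} J. A. Jenkins, Univalent Functions and Conformal Mapping, Springer, 1958.

\bibitem{L1} G. Levin, Multipliers of periodic orbits of quadratic polynomials and the parameter plane, Israel J. Math. 170 (2009), 285--315.

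\bibitem{L2} G. Levin, Multipliers of periodic orbits in spaces of rational maps, Ergodic Theory Dynam. Systems 31 (2011), 197--243. Statements are numbered as in arXiv:0809.0379.

\bibitem{LSS} G. Levin, W. Shen, S. van Strien, Transversality in the setting of hyperbolic and parabolic maps, arXiv:1901.09941.

\bibitem{M} J. Milnor, Periodic orbits, external rays and the Mandelbrot set: an expository account, Ast\'erisque 261 (2000), 277--333.

\bibitem{Sh} M. Shishikura, On the quasiconformal surgery of rational functions, Ann. Sci. \'Ecole Norm. Sup. (4) 20 (1987), 1--29.

\bibitem{St} K. Strebel, Quadratic Differentials, Springer, 1984.

\end{thebibliography}
\end{document}
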